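\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbA}{{\mathbb{A}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\Alt}{\operatorname{A}}

\begin{document}

\title[Hermite's theorem in degrees $7$ and $8$]
{Hermite's theorem holds for number fields in degrees $7$ and $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical theorems of Hermite and Joubert say that, in characteristic zero,
a field extension $L/K$ of degree $n = 5$ or $6$ has a generator whose
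minimal polynomial involves neither $t^{n-1}$ nor $t^{n-3}$. We prove the
same for $n = 7$ and $8$ when $K$ is a number field. Together with a theorem
of Browning and Vishe, this solves the Hermite--Joubert problem over number
fields in every degree $n \geqslant 5$ other than $9$ and $10$.
\end{abstract}

\maketitle
\bigskip

{\bf I. Introduction.} This paper is about extending the following result
to higher degrees.

\begin{thm} \label{thm.classical}
{\rm (C.~Hermite, 1861; P.~Joubert, 1867)}
Let $L/K$ be an extension of fields of characteristic zero, of degree
$n = 5$ or $6$. Then $L = K(y)$ for some $y$ with minimal polynomial
of the form
\begin{equation} \label{e.form}
t^n + a_2 t^{n-2} + a_4 t^{n-4} + a_5 t^{n-5} + \dots + a_n \, .
\end{equation}
\end{thm}

The original papers are~\cite{hermite} and~\cite{joubert}. Modern proofs
are due to D.~Coray~\cite{coray2} and H.~Kraft~\cite{kraft}, and
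Z.~Reichstein~\cite{reichstein2} showed that the case $n = 6$ does not extend
to characteristic $2$. The {\em Hermite--Joubert problem} asks for which
other $n$ the theorem is true. The answer is negative if $n$ is a sum of two
distinct powers of $3$, by work of Reichstein and
B.~Youssin~\cite{reichstein1, ry}, or of three distinct powers of $3$, by work
of M.~Brassil and Reichstein~\cite{br} and K.~D.~Nguyen~\cite{nguyen}.
These counterexamples are extensions of function fields, and they persist
after any base change of degree prime to $3$.

The first two open degrees, $7$ and $8$, are of a different nature. Here
a suitable $y$ always exists after a base change of degree prime to $3$;
cf.~\cite[\S4]{coray2} and~\cite{br}. A conjecture of Cassels and
Swinnerton-Dyer, which says that an anisotropic cubic form stays anisotropic
under such a base change, therefore predicts a positive answer. However, the
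relevant cubic forms have $6$ and $7$ variables. The conjecture is known for
forms in $4$ variables, by a recent theorem of V.~Alexeev and
S.~Schreieder~\cite{as}. Over number fields one can also use the circle
method, but it requires $10$ variables~\cite{bv}, or $9$ over
$\bbQ$~\cite{hooley}. As far as we know, degrees $7$ and $8$ have remained
open even for $K = \bbQ$. We will show that the answer in these degrees is
positive over every number field. We do not settle the problem over arbitrary
fields.

\medskip
{\bf II. Notational conventions.}
All base fields have characteristic zero. Let $E$ be an \'etale $K$-algebra of
degree $n$. The $n$ homomorphisms $x_1, \dots, x_n \colon E \to \Kbar$ serve
as coordinates on $E \otimes_K \Kbar$, and we write $z_i$ for $x_i(z)$.
The group $\Gal(\Kbar/K)$ permutes the indices $1, \dots, n$; we denote its
image in $\Sym_n$ by $G$. For $J \subset \{1, \dots, n\}$, we let $K_J$ be the
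fixed field of the stabilizer of the set $J$.

Let $X_E \subset \bbP(E)$ be the $K$-variety $\Tr(y) = \Tr(y^3) = 0$.
In coordinates it is given by
\begin{equation} \label{e.X}
x_1 + \dots + x_n = x_1^3 + \dots + x_n^3 = 0 \, ,
\end{equation}
so it is a cubic hypersurface of dimension $n - 3$. By Newton's formulas, a
generator $y$ of a field extension $L/K$ has minimal polynomial of the
form~\eqref{e.form} if and only if it represents a point of $X_L$.
We will use the following facts repeatedly.

\smallskip
(A) A cubic form in four variables over $K$ which has a non-trivial zero over
a finite extension of degree prime to $3$ has a non-trivial zero over $K$.
This is~\cite[Theorem 1.2]{as}; it builds on work of Coray~\cite{coray1} and
C.~Voisin~\cite{voisin}.

\smallskip
(B) Let $B$ be a smooth irreducible $K$-variety and $Y \to B$ a proper
morphism. If the generic fiber has a $K(B)$-point, then the fiber over any
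$b \in B(K)$ has a $K$-point. Indeed, $K(B)$ has a valuation centered at $b$
with residue field $K$.

\smallskip
(C) Let $n \geqslant 5$. By the Jacobian criterion, $X_E$ is smooth for odd
$n$, and for even $n$ its only singularities are double points, of the form
$(\pm 1: \ldots : \pm 1)$. Thus $X_E$ is geometrically integral and is not a
cone. By~\cite[Theorem 1.2]{kollar}, if $X_E(K) \neq \emptyset$, then $X_E$ is
unirational, so $X_E(K)$ is Zariski dense. Some $K$-point then lies off the
hyperplanes $x_i = x_j$, and so is represented by a generator of $E$.

\smallskip
(D) If $n = 5$ or $6$, then $X_E(K) \neq \emptyset$ for every \'etale algebra
$E$. To see this, apply Theorem~\ref{thm.classical} to the polynomial with
indeterminate coefficients and specialize, using (B).

\medskip
{\bf III. Main results.}

\begin{thm} \label{thm.main1}
Let $L/K$ be an extension of number fields of degree $n \geqslant 5$, where
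$n \neq 9, 10$. Then $L = K(y)$ for some $y$ with minimal polynomial of the
form~\eqref{e.form}.
\end{thm}

For example, every number field of degree $7$ is generated by a root of a
polynomial $t^7 + a t^5 + b t^3 + c t^2 + dt + e$ with integer coefficients.
The new cases of Theorem~\ref{thm.main1} are $n = 7$ and $8$. They are
contained in the next result.

\begin{thm} \label{thm.main2}
Let $E$ be an \'etale algebra of degree $7$ or $8$ over a field $K$ of
characteristic zero. Then $X_E(K) \neq \emptyset$ in each of the following
cases:

\smallskip
(a) $K$ is a number field,

\smallskip
(b) no finite extension of $K$ has a Brauer class of order $3$.
\end{thm}

To deduce Theorem~\ref{thm.main1} it suffices, by (C), to show that
$X_L(K) \neq \emptyset$. For $n \leqslant 8$ this follows from
Theorems~\ref{thm.classical} and~\ref{thm.main2}. For $n \geqslant 11$ we use
the theorem of T.~Browning and P.~Vishe~\cite{bv} that every smooth cubic
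hypersurface of dimension $\geqslant 8$ over a number field has a rational
point. It applies to $X_L$ if $n$ is odd, and to a general hyperplane section
of $X_L$ if $n$ is even.

The proof of Theorem~\ref{thm.main2} relies on an auxiliary descent statement,
which we will prove in Section VIII.

\begin{thm} \label{thm.main3}
Let $F$ be a cubic form in five variables over a field $K$ of characteristic
zero. If $F$ has a non-trivial zero over an extension of degree $2$, $4$, $5$,
$7$ or $8$, then it has a non-trivial zero over $K$.
\end{thm}

We will call a field extension {\em admissible} if it is a tower of extensions
of degrees $2$, $4$ and $5$. The conjugates of a vector defined over an
extension of degree $d$ span a $K$-subspace of dimension $\leqslant d$.
Hence Theorem~\ref{thm.main3} implies that, for $n = 7$ or $8$,
\begin{equation} \label{e.admissible}
\text{if $K'/K$ is admissible and $X_E(K') \neq \emptyset$, then
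$X_E(K) \neq \emptyset$.}
\end{equation}

\medskip
{\bf IV. Proof of Theorem~\ref{thm.main2}: the overall strategy.}
The variety $X_E$ is a cubic fourfold or fivefold. We will look for a rational
point on a three-dimensional linear section $T \subset X_E$, defined over $K$.
Once we adjoin one root (if $n = 7$) or two roots (if $n = 8$) of a polynomial
defining $E$, the threefold $T$ acquires a special hyperplane section $S$.
This cubic surface has a Galois-stable double-six, so the existence of a
rational point on it is governed by a Brauer class of order dividing $3$.
Theorem~\ref{thm.main3} turns a point of $S$ into a $K$-point of $T$. This will
prove part (b).

Over a number field $S$ satisfies the Hasse principle, and it remains to choose
$T$ over $K$ so that $S$ has points everywhere locally over the larger field.
We do this by the fibration method; cf.~\cite{skorobogatov}. At the finitely
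many bad places the local points come from the theorems of Hermite and Joubert,
after an admissible extension of $K$.

\medskip
{\bf V. Construction of the threefolds $T_a$ and the surfaces $S_{a, J}$.}
In this section $K$ is any field of characteristic zero. Let $n = 7$ or $8$,
set $r := n - 6$, and view $A := E^r$ as an affine space over $K$. We write a
point of $A$ as $a = z$ if $n = 7$ and as $a = (z, w)$ if $n = 8$. Define
\[ T_a := \begin{cases}
X_E \cap \{ \Tr(zy) = 0 \} & \text{if $n = 7$,} \\
X_E \cap \{ \Tr(zy) = \Tr(wy) = 0 \} & \text{if $n = 8$.}
\end{cases} \]
From now on $J$ ranges over the $r$-element subsets of $\{1, \dots, n\}$. Set
\[ S_{a, J} := T_a \cap \Big\{ \sum_{j \in J} x_j = 0 \Big\} \, . \]
For $a \in A(K)$, this scheme is defined over $K_J$. It is cut out in
$\bbP^{n-1}$ by one cubic and $n - 4$ linear equations. When we say that it is
a cubic surface, we mean in particular that these linear equations are
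independent. In that case $T_a$ is a cubic hypersurface in $\bbP^4$.

Since $|J| \leqslant 2$, the equation $\sum_{j \in J} x_j = 0$ implies
$\sum_{j \in J} x_j^3 = 0$. So on $S_{a, J}$ the other six coordinates satisfy
the equations of the Segre cubic threefold
\[ \Sigma_J \colon \quad
\sum_{l \not \in J} x_l = \sum_{l \not \in J} x_l^3 = 0 \, . \]
For $l \not \in J$, put
\[ \lambda_l := \begin{cases}
z_l & \text{if $n = 7$,} \\
(z_i - z_j) w_l - (w_i - w_j) z_l & \text{if $n = 8$ and $J = \{ i, j \}$.}
\end{cases} \]
If $n = 8$, assume that $(z_i - z_j, w_i - w_j) \neq (0, 0)$, so that one of
the equations of $T_a$ can be used to eliminate $x_i = - x_j$. Then, for both
values of $n$, forgetting the coordinates in $J$ gives an isomorphism
\begin{equation} \label{e.section}
S_{a, J} \; \simeq \; \Sigma_J \cap
\Big\{ \sum_{l \not \in J} \lambda_l x_l = 0 \Big\} \, .
\end{equation}

We recall some classical geometry; see~\cite[\S\S9.4.3, 9.4.4]{dolgachev}. The
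Segre cubic has ten singular points and contains exactly $15$ planes. These
correspond to the partitions of the six indices into three pairs
$\{ l, l' \}$, and are given by the three equations $x_l + x_{l'} = 0$. On a
smooth hyperplane section they cut out $15$ of the $27$ lines. By a theorem of
Cremona, the remaining $12$ lines form a double-six.

\begin{lem} \label{lem.family}
(a) The open set $U \subset A$ on which every $S_{a, J}$ is a smooth cubic
surface is dense and defined over $K$.

\smallskip
(b) There is a closed $K$-subvariety $Z \subset A$ of codimension
$\geqslant 2$, disjoint from $U$, outside of which every $S_{a, J}$ is a
geometrically integral cubic surface.
\end{lem}

\begin{proof}
Fix $J$. For $n = 8$ we may discard the locus $z_i - z_j = w_i - w_j = 0$,
which has codimension $2$. Once the coordinates of $a$ indexed by $J$ are
fixed, $\lambda \in \bbA^6$ is a surjective linear function of the other
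coordinates. Part (a) now follows from Bertini's theorem.

If the right hand side of~\eqref{e.section} is not a geometrically integral
surface, then it contains a plane. Hence $\lambda_l = \lambda_{l'}$ for the
three pairs of some partition. This is a condition of codimension $3$.
So we can take $Z$ to be the closure of the set of $a$ for which some
$S_{a, J}$ fails to be a geometrically integral cubic surface. Both $U$ and
$Z$ are Galois-stable, because their definitions involve all $J$ at once.
\end{proof}

\begin{lem} \label{lem.points}
Let $a \in U(K)$.

\smallskip
(a) If $S_{a, J}(K_J) \neq \emptyset$ for every $J$, then
$X_E(K) \neq \emptyset$.

\smallskip
(b) Over an extension $M/K_J$ of degree $\leqslant 2$, the surface $S_{a, J}$
is a blow-up of a Severi--Brauer surface $P$. If $P$ is split, then
$S_{a, J}(K_J) \neq \emptyset$.

\smallskip
(c) If $G$ contains no $3$-cycle, then $S_{a, J}(K_J) \neq \emptyset$ for
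every $J$.
\end{lem}

\begin{proof}
(a) Since $3 \nmid n$, some index $i$ lies in a $G$-orbit of size prime to $3$.
The field $K_1 := K_{\{i\}}$ has degree $1$, $2$, $4$, $5$, $7$ or $8$ over
$K$. By Theorem~\ref{thm.main3} it suffices to show that
$T_a(K_1) \neq \emptyset$. For $n = 7$ this holds because $T_a$ contains
$S_{a, \{i\}}$. For $n = 8$, one of the seven remaining indices, say $j$, lies
in an orbit of size prime to $3$ under the stabilizer of $i$. The field
$K_2 := K_1 K_{\{j\}}$ has degree $1$, $2$, $4$, $5$ or $7$ over $K_1$ and
contains $K_{\{i, j\}}$. Thus $T_a(K_2) \neq \emptyset$, and
Theorem~\ref{thm.main3} gives $T_a(K_1) \neq \emptyset$.

(b) The set of $15$ planes in $\Sigma_J$ is stable under $\Gal(\Kbar/K_J)$.
Hence so is the double-six on $S_{a, J}$. Over an extension $M$ of degree
$\leqslant 2$, each half of it is a Galois-stable set of six disjoint lines.
Contracting one half, we obtain an $M$-form $P$ of $\bbP^2$. If $P$ is split,
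then $S_{a, J}$ has an $M$-point, and hence a $K_J$-point by (A).

(c) Let $H$ be a Sylow $3$-subgroup of the stabilizer of $J$ in $G$. It fixes
$J$ pointwise, so it is a $3$-subgroup of $\Sym_6$ without $3$-cycles. After
renumbering, $H$ is trivial or is generated by $(1\,2\,3)(4\,5\,6)$. In both
cases it preserves the plane $x_1 + x_4 = x_2 + x_5 = x_3 + x_6 = 0$.
Consequently, $S_{a, J}$ contains a line defined over an extension of $K_J$ of
degree prime to $3$, and (A) applies.
\end{proof}

The argument for (b) is classical; see~\cite{sd}. As $U(K) \neq \emptyset$,
parts (a) and (b) of Lemma~\ref{lem.points} prove
Theorem~\ref{thm.main2}(b).

\medskip
{\bf VI. The local problem.}
In this section the base field is a finite extension $k$ of $\bbQ_p$. Let $E$
be an \'etale $k$-algebra of degree $7$ or $8$. For each $J$, let
$\cU_J \subset A(k)$ be the set of $a$ such that $S_{a, J}$ is a smooth cubic
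surface with a $k_J$-point. By the implicit function theorem, $\cU_J$ is open
in the $p$-adic topology. We call $E$ {\em good} if the open set
$\cU := \bigcap_J \cU_J$ is non-empty.

\begin{lem} \label{lem.local}
There is an admissible extension $k'/k$ such that $E \otimes_k k'$ is good.
\end{lem}

\begin{proof}
We first show that $E$ is good in three situations.

\smallskip
(i) {\em $G$ contains no $3$-cycle.} Here $\cU = U(k)$ by
Lemma~\ref{lem.points}(c).

\smallskip
(ii) {\em $n = 7$ and $E = E' \times k$.} Let $7$ be the index of the last
factor, and set $e := (0, 1) \in E' \times k$. If $J = \{j\}$ with $j \neq 7$,
then $S_{e, J}$ is cut out on $X_E$ by $x_j = x_7 = 0$. So it is the smooth
surface $X_{E''}$ attached to an \'etale $k_J$-algebra $E''$ of degree $5$.
By (D), $e \in \cU_J$.

By (C) and (D), the threefold $X_{E'}$ has a smooth $k$-point. A general
$k$-hyperplane through this point, say $\Tr(z' y) = 0$ with $z' \in E'$, meets
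$X_{E'}$ in a smooth surface. Put $a := (\varepsilon z', 1) \in E' \times k$,
where $\varepsilon \in k^*$. Then $S_{a, \{7\}}$ is this surface, so
$a \in \cU_{\{7\}}$ for every $\varepsilon$. If $\varepsilon$ is small, then
$a$ is close to $e$, and thus lies in all the other $\cU_J$ as well.

\smallskip
(iii) {\em $n = 8$ and $E = E' \times k$, where $E'$ is good.} Let $8$ be the
index of the last factor. Choose $z'$ in the set $\cU$ associated to $E'$. As
this set is open, we may assume that $z'_1, \dots, z'_7$ are distinct. Put
$z := (z', 0)$, $w := (0, 1)$ and $a := (z, w)$. Then $T_a$ is the threefold
$T_{z'}$, placed in the hyperplane $x_8 = 0$. For $J = \{j, 8\}$ we have
$S_{a, J} = S_{z', \{j\}}$ and $k_J = k_{\{j\}}$, so $a \in \cU_J$. For
$J = \{i, j\}$ with $i, j \leqslant 7$, the hyperplane in~\eqref{e.section} is
$(z_i - z_j) x_8 = 0$. Hence $S_{a, J} \simeq X_{E''}$ for an \'etale
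$k_J$-algebra $E''$ of degree $5$, and $a \in \cU_J$ by (D).

\smallskip
We now turn to the general case. Since $k$ is a local field, $G$ is solvable.
By (i), we may assume that $G$ contains a $3$-cycle. By Jordan's theorem, a
primitive subgroup of $\Sym_n$ containing a $3$-cycle contains $\Alt_n$.
Therefore $G$ is not primitive.

If $n = 7$, this means that $G$ is intransitive. Some orbit has size prime to
$3$, that is, $1$, $2$, $4$ or $5$. Passing to the stabilizer of a point of
this orbit is an admissible extension, after which we are in case (ii).

Let $n = 8$. A $3$-cycle cannot preserve a partition into pairs, so if $G$ is
transitive, then it preserves a partition into two blocks of size $4$. After
an extension of degree $\leqslant 2$ we may thus assume that $G$ is
intransitive. Some orbit now has size $1$, $2$, $4$ or $5$, because an orbit
of size $7$ is accompanied by a fixed point. So $E = E' \times k$ after a
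further admissible extension. By the case $n = 7$, one more admissible
extension makes $E'$ good, and we are in case (iii).
\end{proof}

\medskip
{\bf VII. Conclusion of the proof of Theorem~\ref{thm.main2}.}
Let $K$ be a number field. Choose a $K$-basis of $E$. This identifies $A$ with
$\bbA^N_K$, where $N = rn$. Let $\cZ$ be the closure in $\bbA^N_{\cO_K}$ of the
subvariety $Z$ of Lemma~\ref{lem.family}.

\smallskip
{\em Step 1: the good places.} We claim that there is a finite non-empty set
$\Omega$ of finite places of $K$ such that the following hold for every finite
place $v \not \in \Omega$ and every finite extension $k/K_v$:

\smallskip
($\ast$) some point of $\cO_k^N$ has reduction outside $\cZ$;

\smallskip
($\ast \ast$) if $a \in \cO_k^N$ has reduction outside $\cZ$, then
$S_{a, J}(k_J) \neq \emptyset$ for every $J$.

\smallskip
\noindent
Property ($\ast$) holds once the residue field of $v$ is large, since $\cZ$
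lies in a fixed hypersurface. For ($\ast \ast$), first take $\Omega$ so large
that our basis spans an \'etale algebra over the ring $\cO_{\Omega}$ of
$\Omega$-integers. The equations of $S_{a, J}$ then make sense at every
geometric point of $\bbA^N_{\cO_{\Omega}}$. Consider the points outside $\cZ$
at which some $S_{a, J}$ is not a geometrically integral cubic surface. They
form a constructible set, which by Lemma~\ref{lem.family}(b) does not meet the
generic fiber. It therefore lies over finitely many places, and we add these to
$\Omega$. By the Lang--Weil estimates, there is an absolute constant $q_0$ such
that every geometrically integral cubic surface over a finite field of order
$\geqslant q_0$ has a smooth rational point. We add to $\Omega$ the places with
residue field of order $< q_0$. Now ($\ast \ast$) follows from Hensel's lemma.

\smallskip
{\em Step 2: the bad places.} We claim that there is an admissible extension
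$K'/K$ such that $E \otimes_K K'_{v'}$ is good for every place $v'$ above
$\Omega$. For each $v \in \Omega$, Lemma~\ref{lem.local} provides a tower over
$K_v$, with steps of degree $2$, $4$ or $5$, which makes $E$ good. Fix
$d \in \{2, 4, 5\}$. By weak approximation and Krasner's lemma, there is a
field extension of $K$ of degree $d$ whose completion at $v \in \Omega$ is the
first step of the tower at $v$ if that step has degree $d$, and in which the
other places of $\Omega$ split completely. A place which splits completely
passes its tower on, unchanged, to the places above it. Performing this
construction for $d = 2$, $4$ and $5$ in turn shortens every non-trivial tower.
The claim follows by induction.

Properties ($\ast$) and ($\ast \ast$) are inherited by the places of $K'$ which
do not lie above $\Omega$. In view of~\eqref{e.admissible}, we may replace $K$
by $K'$ and $\Omega$ by the set of places above it. So for each
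$v \in \Omega$ we now have a non-empty open set $\cU_v \subset U(K_v)$ on which
$S_{a, J}$ has a $(K_v)_J$-point for every $J$.

\smallskip
{\em Step 3: the choice of $a$.} We will find an $a \in \cO_{\Omega}^N$ which
lies in $\cU_v$ for all $v \in \Omega$ and has reduction outside $\cZ$ at all
other finite places. This is strong approximation for the complement of a
subvariety of codimension $\geqslant 2$ in affine space (cf.~\cite{cx}); we
include the short argument.

By the Chinese remainder theorem, there is a point $b \in \cO_{\Omega}^N$ which
lies in $\cU_v$ for all $v \in \Omega$. In particular, $b \not \in Z$. Let
$\Omega_1$ be the finite set of places outside $\Omega$ at which $b$ reduces
into $\cZ$. By ($\ast$), the points $c \in \cO_{\Omega}^N$ with reduction
outside $\cZ$ at every place of $\Omega_1$ include a full congruence class, and
so are Zariski dense. The cone over $Z$ with vertex $b$ has dimension
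$\leqslant N - 1$. We may thus choose such a $c$ for which the line
\[ a(t) := b + t (c - b) \]
does not meet $Z$. Outside a finite set $\Omega_2$ of places, the reduction of
this line does not meet $\cZ$. Choose $t \in \cO_{\Omega}$ close to $1$ at the
places of $\Omega_1$ and close to $0$ at the other places of
$\Omega \cup \Omega_2$. Then $a := a(t)$ has the required properties.

\smallskip
{\em Step 4: the global point.} The point $a$ lies in $U(K)$, since it lies in
$\cU_v$ for $v \in \Omega$. Fix $J$. A finite place of $K_J$ above $v$
corresponds to a conjugate $J'$ of $J$. The completion at this place is
$(K_v)_{J'}$, and the base change of $S_{a, J}$ to it is $S_{a, J'}$. By Steps
1--3, $S_{a, J}$ therefore has a point over every non-archimedean completion of
$K_J$. Being a cubic surface, it also has points over the archimedean ones.
Hence the Severi--Brauer surface $P$ of Lemma~\ref{lem.points}(b) has points
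over all completions of $M$. By the Albert--Brauer--Hasse--Noether theorem, $P$
is split. Thus $S_{a, J}(K_J) \neq \emptyset$ for every $J$, and
Lemma~\ref{lem.points}(a) shows that $X_E(K) \neq \emptyset$.
\qed

\medskip
{\bf VIII. Proof of Theorem~\ref{thm.main3}.}
Let $T \subset \bbP^4$ be given by $F = 0$. Let $L/K$ be an extension of degree
$d \in \{2, 4, 5, 7, 8\}$, and let $0 \neq p \in L^5$ be a zero of $F$, with
conjugates $p_1, \dots, p_d \in \Kbar^{\,5}$. If the coordinates of $p$ are
linearly dependent over $K$, then $p$ lies in a $K$-hyperplane and (A) applies.
This covers $d = 2$ and $4$. We may thus assume that $d = 5$, $7$ or $8$ and
that $p_1, \dots, p_d$ span $\bbP^4$. These points of $\bbP^4$ are then
distinct, because their number divides $d$ and is at least $5$. We treat the
three values of $d$ in turn, each for all fields $K$.

\smallskip
{\em Degree $5$.} We borrow from~\cite[\S4]{as} the device of doubling a
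closed point along the rows of a skew-symmetric matrix, which is used there for
points of degree $4$.

Let $\xi_1, \dots, \xi_5$ be the coordinates on $\Kbar^{\,5}$ dual to the basis
$p_1, \dots, p_5$. Let $V$ be the $10$-dimensional space of tuples
$v = (v_1, \dots, v_5)$, where
\[ v_i = \sum_{j = 1}^5 u_{ij} p_j \quad \text{and} \quad
u_{ij} = - u_{ji} \, . \]
The Galois group acts on $V$ by $\sigma(v)_{\sigma(i)} = \sigma(v_i)$, so $V$
is defined over $K$. If every $v_i$ is non-zero, let $\Gamma_v \subset \bbP^4$
be the scheme of length $10$ consisting of the points $p_i$ together with the
tangent directions $v_i$. (Note that $v_i$ is not a multiple of $p_i$, since
$u_{ii} = 0$.)

\begin{lem} \label{lem.quintic}
For $v$ in a dense open subset of $V$, there is a unique smooth elliptic normal
quintic $C \subset \bbP^4$ such that $\Gamma_v$ is the intersection of $C$ with
a quadric.
\end{lem}

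\begin{proof}
We work over an algebraically closed field. An elliptic normal quintic $C$ is
projectively normal. Its ideal $I_C$ is generated by five quadrics
$q_1, \dots, q_5$, and the rows of a $5 \times 5$ skew-symmetric matrix $\Phi$
of linear forms give a basis of the linear syzygies among them; see~\cite{be}.

To prove uniqueness, suppose that $\Gamma = C \cap \{ Q = 0 \}$, where $Q$ is a
quadratic form not in $I_C$. By projective normality,
$I_{\Gamma} = I_C + (Q)$. In a relation $\sum \ell_i q_i + \ell Q = 0$ with
linear coefficients we must have $\ell = 0$, because $I_C$ is prime and
contains no non-zero linear forms. So the linear syzygies among the quadrics in
$I_{\Gamma}$ involve only the span of $q_1, \dots, q_5$. They cannot be written
in terms of a smaller space of quadrics. Otherwise $\Phi c = 0$ for a constant
vector $c \neq 0$, and by skew-symmetry the rows of $\Phi$ would be linearly
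dependent. Thus $\Gamma$ determines the span of $q_1, \dots, q_5$, and hence
$C$.

For existence we count parameters. Take a curve $C$ of genus one, five distinct
ordered points on it with sum $D$, and a line bundle $\eta$ of order $2$. These
data have $5$ moduli. The line bundle $\cL := \cO_C(D) \otimes \eta$ embeds $C$
in $\bbP^4$, and the five points become linearly independent because
$H^0(C, \eta) = 0$. The projective transformations taking them to
$p_1, \dots, p_5$ form a torsor under a torus of dimension $4$. We obtain a
$9$-dimensional family of distinct elliptic normal quintics through
$p_1, \dots, p_5$.

On each of these curves $\cL^2 \simeq \cO_C(2D)$, so $2D$ is cut out by a
quadratic form $Q$. Let $\omega \neq 0$ be a regular differential on $C$. Set
$u_{ii} := 0$ and
\[ u_{ij} := \Res_{p_i} \frac{\xi_i \xi_j \, \omega}{Q}
\quad \text{for $i \neq j$.} \]
The differential $\xi_i \xi_j \omega/Q$ is regular away from $p_i$ and $p_j$,
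so $u_{ij} = - u_{ji}$ by the residue theorem. The differential
$\xi_i^2 \omega/Q$ has a pole of order exactly $2$ at $p_i$. Hence $u_{ij}$ is
the derivative of $\xi_j/\xi_i$ along a non-zero tangent vector to $C$ at
$p_i$, and this vector does not depend on $j$. In other words, the matrix
$(u_{ij})$ defines a $v \in V$ with $\Gamma_v = 2D$. Up to a scalar, $v$
depends only on $C$. By the uniqueness proved above, the map $C \mapsto [v]$
from our family to $\bbP(V) \simeq \bbP^9$ is injective. Its image is therefore
constructible of dimension $9$, and so contains a dense open set.
\end{proof}

The five linear conditions $dF_{p_i}(v_i) = 0$ cut out a $K$-subspace of $V$ of
dimension $\geqslant 5$. Choose a non-zero $K$-point $v$ in it. The vectors
$v_i$ are conjugate, so all of them are non-zero, and $\Gamma_v \subset T$.

Let $B$ be the $K$-variety of pairs $(v', F')$, where $v' \in V$ has no zero
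component and $F'$ is a cubic form vanishing on $\Gamma_{v'}$. The last
condition means that, for each $i$, the coefficient of $\xi_i^3$ in $F'$ is
zero and the coefficients of $\xi_i^2 \xi_j$, $j \neq i$, satisfy one
non-trivial linear relation. These ten conditions are independent. Thus $B$ is
a vector bundle over a dense open subset of $V$. By (B), we may replace $K$ by
its purely transcendental extension $K(B)$ and $(v, F)$ by the generic point of
$B$. Then Lemma~\ref{lem.quintic} applies to $v$.

By uniqueness, the curve $C$ is defined over $K$. We have
$I_{\Gamma_v} = I_C + (Q)$, where $Q$ may also be chosen over $K$. Hence
\[ F \equiv \ell \, Q \pmod{I_C} \]
for a linear form $\ell$ over $K$. Let $\Pi$ be a $K$-hyperplane on which
$\ell$ vanishes. Then $C \cap \Pi$ is an effective zero-cycle of degree $5$ on
$T \cap \Pi$. One of its closed points has degree prime to $3$, and (A) shows
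that $T(K) \neq \emptyset$.

\smallskip
{\em Degrees $7$ and $8$: reduction to general position.} We claim that
$p_1, \dots, p_d$ impose independent conditions on cubics. As these points are
conjugate, it suffices to find a cubic through all of them but one. Renumber
them so that $p_1, \dots, p_5$ are linearly independent and $p_1$ is not on the
line through $p_6$ and $p_7$. Take the hyperplane through $p_2, \dots, p_5$, a
hyperplane through $p_6$ and $p_7$ missing $p_1$, and a third hyperplane
missing $p_1$, which passes through $p_8$ if $d = 8$. Their union is the
required cubic.

Thus $p$ lies in the open set of those $p' \in L^5$ for which evaluation at
$p'$ maps the space of cubic forms onto $L$. The pairs $(p', F')$ with
$F'(p') = 0$ form a vector bundle over this open subset of $\bbA^{5d}_K$.
Using (B) again, we may assume that $p_1, \dots, p_d$ are general points of
$\bbP^4$. We now take residual intersections with curves, as
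in~\cite{coray1}.

\smallskip
{\em Degree $7$.} Seven general points of $\bbP^4$ lie on a unique rational
normal quartic $C$, which is therefore defined over $K$. If $C \subset T$, then
$T$ has a point of degree $\leqslant 2$. Otherwise the residual intersection of
$C$ and $T$ is an effective zero-cycle of degree $12 - 7 = 5$. It contains a
closed point of degree $1$, $2$, $4$ or $5$. In each case
$T(K) \neq \emptyset$ by what we have already proved.

\smallskip
{\em Degree $8$.} We use Gale duality (see~\cite{ep}) to construct an elliptic
normal quintic over $K$ through $p_1, \dots, p_8$. Let $W \subset L$ be the
$K$-span of the coordinates of $p$, and let $W^{\perp}$ be its orthogonal
complement under the trace form. A basis of $W^{\perp}$ is a vector
$q \in L^3$. Since $W$ is general, the conjugates $q_1, \dots, q_8$ are general
points of $\bbP^2$. The plane cubics through them form a pencil defined over
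$K$; let $C$ be a smooth member defined over $K$. Put $D := q_1 + \dots + q_8$
and $\cL := \omega_C(D) \otimes \cO_C(-1)$, a line bundle of degree $5$.

For $s \in H^0(C, \cL)$ and a linear form $\ell$ on $\bbP^2$, the product
$s \ell$ is a differential with at most simple poles along $D$. Its residue at
$q_i$ is $\rho_i(s) \ell(q_i)$, where $\rho_i(s)$ is the value of $s$ at $q_i$
in a suitable trivialization. The $\rho_i(s)$ are the conjugates of an element
$\rho(s) \in L$. By the residue theorem, $\Tr(\rho(s) \ell(q)) = 0$ for all
$\ell$, so $\rho(s) \in W$. The map $\rho \colon H^0(C, \cL) \to W$ is injective
because $\deg \cL(-D) < 0$, and hence bijective. The five sections which $\rho$
takes to the coordinates of $p$ embed $C$ in $\bbP^4$ as a quintic curve, and
send $q_i$ to $p_i$.

If $C \subset T$, then a hyperplane section of $C$ is an effective zero-cycle
of degree $5$ on $T$. Otherwise the residual intersection of $C$ and $T$ is an
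effective zero-cycle of degree $15 - 8 = 7$. Either way, $T$ has a closed point
of degree $1$, $2$, $4$, $5$ or $7$, and so $T(K) \neq \emptyset$.
\qed

\medskip
{\bf IX. Concluding remarks.}
(1) We do not know whether Theorem~\ref{thm.main1} holds for $n = 9$ and $10$.
Our construction does not help in these degrees. For $G = \Sym_n$, singling out
six of the $n$ indices requires an extension of degree $84$ or $210$, and both
numbers are divisible by $3$.

(2) Theorem~\ref{thm.main1} is not a consequence of any statement about
arbitrary fields. In degrees $12$, $28$ and $30$, for example, the general
field extension has no generator of the desired form~\cite{reichstein1, ry},
while every extension of number fields has one.

(3) For a field extension $L/K$ of degree $7$ or $8$ in characteristic zero,
the problem remains open only when $G = \Alt_n$ or $\Sym_n$. Indeed, if $G$
contains no $3$-cycle, then $X_L(K) \neq \emptyset$ by parts (a) and (c) of
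Lemma~\ref{lem.points}. If $G$ contains a $3$-cycle but does not contain
$\Alt_n$, then, as in the proof of Lemma~\ref{lem.local}, $n = 8$ and $G$ has
two blocks of size $4$. So $L$ has a quadratic subfield $K(\sqrt{c})$, and
$\sqrt{c}$ gives a point of $X_L$. In the remaining cases it would suffice to
find one $a \in U(K)$ for which the Severi--Brauer surface of
Lemma~\ref{lem.points}(b) is split.

(4) Theorem~\ref{thm.main1} extends at once to every algebraic extension $K$ of
$\bbQ$, since $L/K$ descends to a number field. Theorem~\ref{thm.main2}(b)
applies to all fields of characteristic zero and cohomological dimension
$\leqslant 1$. Such fields need not be $C_1$, and a cubic surface over one of
them may even have no point of degree prime to $3$; see~\cite{cm}.

\begin{thebibliography}{999}

\bibitem[AS]{as}
V.~Alexeev and S.~Schreieder, {\em Two proofs of the Cassels--Swinnerton-Dyer
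conjecture for cubic surfaces}, arXiv:2609.15930.

\bibitem[BR]{br}
M.~Brassil and Z.~Reichstein, {\em The Hermite--Joubert problem over $p$-closed
fields}, in {\it Algebraic groups: structure and actions}, 31--51, Proc.
Sympos. Pure Math., 94, Amer. Math. Soc., Providence, RI, 2017.

\bibitem[BV]{bv}
T.~D.~Browning and P.~Vishe, {\em Cubic hypersurfaces and a version of the
circle method for number fields}, Duke Math. J. {\bf 163} (2014), 1825--1883.

\bibitem[BE]{be}
D.~A.~Buchsbaum and D.~Eisenbud, {\em Algebra structures for finite free
resolutions, and some structure theorems for ideals of codimension $3$},
Amer. J. Math. {\bf 99} (1977), 447--485.

\bibitem[CX]{cx}
Y.~Cao and F.~Xu, {\em Strong approximation with Brauer--Manin obstruction for
toric varieties}, Ann. Inst. Fourier {\bf 68} (2018), 1879--1908.

\bibitem[CM]{cm}
J.-L.~Colliot-Th\'el\`ene and D.~A.~Madore, {\em Surfaces de Del Pezzo sans
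point rationnel sur un corps de dimension cohomologique un}, J. Inst. Math.
Jussieu {\bf 3} (2004), 1--16.

\bibitem[Co$_1$]{coray1}
D.~F.~Coray, {\em Algebraic points on cubic hypersurfaces}, Acta Arith.
{\bf 30} (1976), 267--296.

\bibitem[Co$_2$]{coray2}
D.~F.~Coray, {\em Cubic hypersurfaces and a result of Hermite}, Duke Math. J.
{\bf 54} (1987), 657--670.

\bibitem[Do]{dolgachev}
I.~V.~Dolgachev, {\it Classical algebraic geometry. A modern view}, Cambridge
University Press, Cambridge, 2012.

\bibitem[EP]{ep}
D.~Eisenbud and S.~Popescu, {\em The projective geometry of the Gale
transform}, J. Algebra {\bf 230} (2000), 127--173.

\bibitem[He]{hermite}
C.~Hermite, {\em Sur l'invariant du dix-huiti\`eme ordre des formes du
cinqui\`eme degr\'e}, J. Reine Angew. Math. {\bf 59} (1861), 304--305.

\bibitem[Ho]{hooley}
C.~Hooley, {\em On nonary cubic forms}, J. Reine Angew. Math. {\bf 386} (1988),
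32--98.

\bibitem[Jo]{joubert}
P.~Joubert, {\em Sur l'\'equation du sixi\`eme degr\'e}, C. R. Acad. Sci. Paris
{\bf 64} (1867), 1025--1029.

\bibitem[Ko]{kollar}
J.~Koll\'ar, {\em Unirationality of cubic hypersurfaces}, J. Inst. Math.
Jussieu {\bf 1} (2002), 467--476.

\bibitem[Kr]{kraft}
H.~Kraft, {\em A result of Hermite and equations of degree 5 and 6}, J. Algebra
{\bf 297} (2006), 234--253.

\bibitem[Ng]{nguyen}
K.~D.~Nguyen, {\em The Hermite--Joubert problem and a conjecture of
Brassil--Reichstein}, arXiv:1709.06732.

\bibitem[Re$_1$]{reichstein1}
Z.~Reichstein, {\em On a theorem of Hermite and Joubert}, Canad. J. Math.
{\bf 51} (1999), 69--95.

\bibitem[Re$_2$]{reichstein2}
Z.~Reichstein, {\em Joubert's theorem fails in characteristic $2$}, C. R. Math.
Acad. Sci. Paris {\bf 352} (2014), 773--777.

\bibitem[RY]{ry}
Z.~Reichstein and B.~Youssin, {\em Conditions satisfied by characteristic
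polynomials in fields and division algebras}, J. Pure Appl. Algebra {\bf 166}
(2002), 165--189.

\bibitem[Sk]{skorobogatov}
A.~N.~Skorobogatov, {\em On the fibration method for proving the Hasse
principle and weak approximation}, in {\it S\'eminaire de Th\'eorie des
Nombres, Paris 1988--1989}, 205--219, Progr. Math., 91, Birkh\"auser, Boston,
1990.

\bibitem[SD]{sd}
H.~P.~F.~Swinnerton-Dyer, {\em Applications of algebraic geometry to number
theory}, in {\it 1969 Number Theory Institute}, 1--52, Proc. Sympos. Pure
Math., 20, Amer. Math. Soc., Providence, RI, 1971.

\bibitem[Vo]{voisin}
C.~Voisin, {\em Rank $2$ vector bundles and degrees of points of del Pezzo
surfaces}, preprint.

\end{thebibliography}
\end{document}
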